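\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dsum}{\sideset{}{^*}\bigoplus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\title[Lower sets in products of ordinals]{Maximum linearizations of lower sets in products of arbitrary ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For arbitrary ordinals $\al_1,\dots,\al_m$ we find the Cantor normal form of the type (maximum linearization) of the poset of lower sets in $\al_1\times\dots\times\al_m$, and of the poset of finitely generated lower sets. Altman and Weiermann had done this for $\N^m$. Our formula comes from a more general one, valid for every finite union of boxes in a product of ordinals. We deduce sharp bounds for products of arbitrary well partial orders, and we express the type of the set of monomial ideals containing a given monomial ideal in terms of its standard pairs.
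\end{abstract}

\maketitle

\section{Introduction}

This paper determines the type of the poset of lower sets in any finite product of ordinals. De Jongh and Parikh \cite{DJP} showed that among the well-orders extending a well partial order $X$ there is one of greatest order type. That ordinal is the \emph{type} $o(X)$. We write $\oplus$ and $\otimes$ for the natural sum and product of ordinals, $\dn A$ for the lower (downward closed) set generated by $A$, and $[n]$ for $\{1,\dots,n\}$. Products of posets are ordered coordinatewise.

\begin{defn}
For a poset $X$, let $I(X)$ be the set of all lower sets of $X$, and let $D(X)$ be the set of those of the form $\dn A$ with $A$ finite, possibly empty. Both are ordered by inclusion.
\end{defn}

Aschenbrenner and Pong \cite{AP} bounded $o(I(\N^m))$ and asked for its value. Altman and Weiermann \cite{AW} answered the question, proving
\[
o(D(\N^m\times k))=\om^{\om^{m-1}k},\qquad o(I(\N^m))=\om^{\eta_m}+1,
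\]
where
\[
\eta_m=\om^{m-1}\tbinom mm+\om^{m-2}\tbinom m{m-1}+\dots+\tbinom m1,\qquad \eta_0=0.
\]
They announced a sequel on products of larger ordinals; we are not aware that it has appeared. Some other products are covered by earlier work. The poset $D(\al\times\om)$ is the poset of finite multisets over $\al$ under embedding, whose type was found by Weiermann \cite{W} (see also \cite{VRW}). Abriola, Halfon, Lopez, Schmitz, Schnoebelen and Vialard \cite{Abriola} proved the tight bounds $1+o(X)\le o(D(X))\le 2^{o(X)}$, and computed $o(D(X))$ for a family of orders built from multiplicatively indecomposable ordinals.

We place no restriction on the factors. The answer is expressed through the following function. Recall that an epsilon number is an ordinal $\varepsilon$ with $\om^\varepsilon=\varepsilon$.

\begin{defn}
Let $a=(a_1,\dots,a_m)$ be a tuple of ordinals. Put $s(a)=a_1\oplus\dots\oplus a_m$, and let $\dim a$ be the number of nonzero entries. Call $a$ \emph{deficient} if it has at most one infinite entry and no entry of the form $\varepsilon+n$, with $\varepsilon$ an epsilon number and $n<\om$. Define
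\[
e(a)=\begin{cases}
s(a)&\text{if }\dim a\le1,\\
\om^{s(a)-1}&\text{if $\dim a\ge2$ and $a$ is deficient},\\
\om^{s(a)}&\text{otherwise.}
\end{cases}
\]
In the second case $a$ has a nonzero finite entry, so $s(a)$ is a successor, and $s(a)-1$ denotes its predecessor.
\end{defn}

\begin{thm}\label{core}
If $a\ne(0,\dots,0)$, then $o(D(\om^{a_1}\times\dots\times\om^{a_m}))=\om^{e(a)}$.
\end{thm}

Our main theorem is the following.

\begin{thm}\label{main}
Let $\al_1,\dots,\al_m$ be nonzero ordinals, and write
$\al_i=\om^{a_{i,1}}+\dots+\om^{a_{i,n_i}}$ with $a_{i,1}\ge\dots\ge a_{i,n_i}$. Put
\[
Q=[n_1]\times\dots\times[n_m],\qquad
H=\{q\in Q: q_i=1\text{ for some $i$ with $\al_i$ infinite}\}.
\]
For $q\in Q$ let $a(q)=(a_{1,q_1},\dots,a_{m,q_m})$, and let $q^+\in\N^m$ be obtained from $q$ by adding $1$ to each $q_i$ with $a_{i,q_i}>0$. Then
\[
o(D(\al_1\times\dots\times\al_m))=\bigoplus_{\substack{\sigma\in I(Q)\\ \sigma\supseteq H}}\om^{E(\sigma)},
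\qquad\text{where}\quad
E(\sigma)=\bigoplus_{\substack{q\in\sigma\\ q^+\notin\sigma}}e(a(q)).
\]
The type of $I(\al_1\times\dots\times\al_m)$ is given by the same formula after each infinite $\al_i$ is replaced by $\al_i+1$.
\end{thm}

The outer sum is a finite natural sum of powers of $\om$, so it displays the Cantor normal form. A count of finite lower sets cannot be avoided here, even for limit ordinals: when every $\al_i$ is $\om\cdot3$, the coefficient is the $m$-th Dedekind number (Example~\ref{dedekind}).

We obtain Theorem~\ref{main} from Theorem~\ref{boxes}, which gives $o(D(X))$ and $o(I(X))$ whenever $X$ is a finite union of boxes in a product of ordinals. Up to isomorphism, this class contains all ordinals and all finite posets, and it is closed under products, disjoint unions and ordered sums of two posets.

There are two further results. The first concerns factors that need not be chains.

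\begin{thm}\label{wpos}
Fix nonzero ordinals $\al_1,\dots,\al_m$, and let $X_i$ range over the well partial orders of type $\al_i$. The least value of $o(D(X_1\times\dots\times X_m))$ is the ordinal in Theorem~\ref{main}, and the greatest is $2^{\al_1\otimes\dots\otimes\al_m}$.
\end{thm}

Corollary~\ref{determined} says exactly when the two values agree. The second result, Theorem~\ref{monomial}, gives the type of the set of monomial ideals containing a given monomial ideal $M$. For $M=0$ it is the formula of \cite{AW} for $o(I(\N^m))$.

Section~\ref{seccore} proves Theorem~\ref{core} by induction. The lower bound there adapts the argument of \cite{AW} for $\N^m\times k$; Vialard \cite{V} uses a similar stacking argument for widths. In Section~\ref{secboxes} we cut $X$ into finitely many products of powers of $\om$ and classify lower sets by the pieces they meet. As in \cite{AW}, each class is bounded above by a surjection from a product, and below by a lexicographic construction. Two difficulties are new. One piece can absorb the contribution of another, and the contributions of one-dimensional pieces must be split up and interleaved with the rest. Sections~\ref{secprod} and~\ref{secapp} treat products and monomial ideals.

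\section{Lower sets in products of powers of $\om$}\label{seccore}

For $x\in X$ write $X^{\ge x}=\{y\in X:y\ge x\}$ and $X^{\not\ge x}=X\setminus X^{\ge x}$. ``Increasing'' always means weakly increasing. We use the following standard facts without further comment.

\begin{prop}[\cite{DJP}]
Let $X$ and $Y$ be well partial orders.
\begin{enumerate}[\rm(i)]
\item $o(X)=\sup_{x\in X}\bigl(o(X^{\not\ge x})+1\bigr)$.
\item We have $o(X)\le o(Y)$ if there is an increasing surjection $Y\to X$, or a map $f\colon X\to Y$ such that $f(x)\le f(x')$ implies $x\le x'$.
\item $o(X\amalg Y)=o(X)\oplus o(Y)$ and $o(X\times Y)=o(X)\otimes o(Y)$. In particular $o(S\cup T)\le o(S)\oplus o(T)$ for $S,T\subseteq X$.
\end{enumerate}
\end{prop}

By Higman's lemma, $D(X)$ is a well partial order whenever $X$ is. Recall also that the ordinals below $\om^c$ are closed under $\oplus$, and those below $\om^{\om^c}$ are closed under $\otimes$.

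\begin{lem}\label{basic}
Let $X,Y,Z$ be well partial orders.
\begin{enumerate}[\rm(a)]
\item If $X\subseteq Y$, then $o(D(X))\le o(D(Y))$.
\item If $X=X_1\cup\dots\cup X_n$, then $o(D(X))\le\bigotimes_j o(D(X_j))$.
\item For $x\in X$ we have $o(D(X^{\not\ge x}))<o(D(X))$.
\item If every finite subset of $X$ has an upper bound $x$ with $o(D(X^{\not\ge x}))<\mu$, then $o(D(X))\le\mu$.
\item If $\pi\colon Y\to Z$ is increasing and each fiber has type at least $\beta$, then $o(Y)\ge\beta\cdot o(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the map $S\mapsto\dn S$ is an embedding. For (b), the map $(S_j)_j\mapsto\bigcup_j\dn S_j$ is an increasing surjection. Part (c) holds because $D(X^{\not\ge x})=D(X)^{\not\ge\dn x}$. For (d), note that $S\subseteq\dn x$ implies $D(X)^{\not\ge S}\subseteq D(X^{\not\ge x})$. For (e), arrange maximum linearizations of the fibers along a maximum linearization of $Z$.
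\end{proof}

Write $b\prec a$ if the tuple $b$ results from $a$ by lowering exactly one entry. The recursive definition of the natural sum says that $s(a)=\sup_{b\prec a}(s(b)+1)$. For $a\ne0$, let $c(a)$ be the leading exponent in the Cantor normal form of $e(a)$. The function $c$ satisfies the same recursion, with different boundary values.

\begin{lem}\label{recursion}
If $\dim a\ge2$, then $c(a)=\sup_{b\prec a}(c(b)+1)$.
\end{lem}

\begin{proof}
For every $b\neq0$ we have $c(b)\le s(b)$, and the inequality is strict if $b$ is deficient. (In dimension $1$ this is because only an epsilon number equals its own leading exponent.) Note also that subtracting $1$ from a successor entry does not change whether a tuple is deficient.

Let $b\prec a$. If $s(b)<c(a)$, then $c(b)<c(a)$. Otherwise $a$ is deficient and $s(b)=s(a)-1$. Then $b$ arises by subtracting $1$ from an entry, so $b$ is deficient and $c(b)<s(b)=c(a)$. Thus the supremum is at most $c(a)$. For the reverse inequality there are three cases.

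\emph{Case 1: no entry of $a$ is a successor.} Then $c(a)=s(a)$ is a limit. It is the supremum of the $s(b)$ with $b\prec a$ and $\dim b=\dim a$, and these $b$ satisfy $c(b)+1\ge s(b)$.

\emph{Case 2: subtracting $1$ from some successor entry gives a tuple $b$ with $\dim b\ge2$.} Then $c(b)+1=c(a)$.

\emph{Case 3: neither of the above.} Up to order and zero entries, $a=(\lambda,1)$, where $\lambda$ is $1$ or a limit. If $\lambda=1$, then $c(a)=1=c(1,0)+1$. If $\lambda$ is an epsilon number, then $c(a)=\lambda+1=c(\lambda,0)+1$. Otherwise $c(a)=\lambda$, and $c(\beta,1)\ge\beta$ for all $1\le\beta<\lambda$.
\end{proof}

Put $B(a)=\om^{a_1}\times\dots\times\om^{a_m}$. A nonempty final segment of $\om^{a_i}$ is isomorphic to $\om^{a_i}$, so $B(a)^{\ge x}\cong B(a)$ for every $x\in B(a)$.

\begin{proof}[Proof of Theorem~\ref{core}]
We use induction on $s(a)$. If $\dim a=1$, then $D(B(a))$ is a chain of type $1+\om^{s(a)}=\om^{s(a)}$. So let $\dim a\ge2$, and put $\mu=\om^{e(a)}=\om^{\om^{c(a)}}$. For $b\prec a$, the inductive hypothesis and Lemma~\ref{recursion} give $o(D(B(b)))=\om^{e(b)}<\mu$.

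For $x\in B(a)$, the set $B(a)^{\not\ge x}$ is the union of the $m$ sets $\{y:y_i<x_i\}$. Cutting the ordinal $x_i$ according to its Cantor normal form divides the $i$-th set into finitely many copies of posets $B(b)$ with $b\prec a$. Hence $o(D(B(a)^{\not\ge x}))<\mu$ by Lemma~\ref{basic}(b), and $o(D(B(a)))\le\mu$ by Lemma~\ref{basic}(d).

For the lower bound fix $b\prec a$, say with $b_1<a_1$. The product $C=\om^{a_2}\times\dots\times\om^{a_m}$ has an infinite factor. Let $U_k=(\om^{b_1}\cdot k)\times C\subseteq B(a)$. We claim that $o(D(U_k))\ge\om^{e(b)\cdot k}$, which is clear for $k=0$.

The set $V=U_{k+1}\setminus U_k$ is an upper set of $U_{k+1}$ isomorphic to $B(b)$. So $S\mapsto S\cap V$ is an increasing map $D(U_{k+1})\to D(V)$. Given $T\in D(V)$, choose $z\in C$ that is not below the $C$-component of any of the finitely many generators of $T$. Then $W=(\om^{b_1}\cdot k)\times C^{\ge z}$ is isomorphic to $U_k$ and disjoint from $\dn T$. Therefore $T'\mapsto\dn T\cup\dn T'$ embeds $D(W)$ in the fiber over $T$. Lemma~\ref{basic}(e) gives $o(D(U_{k+1}))\ge o(D(U_k))\cdot\om^{e(b)}$, and the claim follows.

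Letting $k$ vary, we get $o(D(B(a)))\ge\om^{e(b)\cdot\om}=\om^{\om^{c(b)+1}}$. By Lemma~\ref{recursion}, the supremum of these ordinals over $b\prec a$ is $\mu$.
\end{proof}

\begin{cor}\label{mono}
The function $e$ is increasing in each entry. In particular $e(a)\ge a_i$ for all $i$. If $\dim a\ge2$, then $e(a)>a_i$ for all $i$.
\end{cor}

\begin{proof}
Monotonicity follows from Theorem~\ref{core}, Lemma~\ref{basic}(a) and $e(0)=0$. If $\dim a\ge2$, choose $b\prec a$ with $b_i=a_i$. Then $a_i\le e(b)<e(a)$ by Lemma~\ref{recursion}.
\end{proof}

\section{Lower sets in finite unions of boxes}\label{secboxes}

A \emph{box} is a product $\prod_{i=1}^m[\gamma_i,\delta_i)$ of nonempty intervals of ordinals. Throughout this section $X$ is a finite union of boxes, ordered coordinatewise, and $\dn$ is taken in $X$. We first reduce the study of $I$ to that of $D$.

\begin{lem}\label{completion}
Let $\widehat X$ be the finite union of boxes obtained by replacing each box $\prod_i[\gamma_i,\delta_i)$ of $X$ with $\prod_i[\gamma_i+1,\delta_i+1)$. Then $I(X)\cong D(\widehat X)$.
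\end{lem}

\begin{proof}
An \emph{ideal} is a nonempty directed lower set. In a well partial order every lower set is a finite union of ideals, and an ideal contained in a finite union of lower sets is contained in one of them (see \cite{ideals}). So $I(X)\cong D(\mathcal J)$, where $\mathcal J$ is the poset of ideals of $X$. It remains to show $\mathcal J\cong\widehat X$.

For $\beta\in\widehat X$ let $J_\beta=\{x\in X:x_i<\beta_i\text{ for all }i\}$. Take a box of $X$ with $\gamma_i<\beta_i\le\delta_i$ for all $i$. Then $\prod_i[\gamma_i,\beta_i)$ is directed and cofinal in $J_\beta$. Thus $J_\beta$ is an ideal and $\beta_i=\sup\{x_i+1:x\in J_\beta\}$. It follows that $J_\beta\subseteq J_{\beta'}$ if and only if $\beta\le\beta'$.

Conversely, let $J$ be an ideal, and put $\beta_i=\sup\{x_i+1:x\in J\}$. One of the boxes of $X$ meets $J$ in a cofinal subset of $J$, so $\beta\in\widehat X$. Since $J$ is a directed lower set, $J=J_\beta$.
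\end{proof}

A \emph{block} of \emph{exponent} $a$ is an interval $[\gamma,\gamma+\om^a)$. It is either a singleton or has no largest element. A \emph{grid} consists of a partition of some ordinal into finitely many blocks for each of the $m$ coordinates. A \emph{cell} is a product $q=q_1\times\dots\times q_m$ of one block from each partition.

Fix a grid for which $X$ is a union of cells. To get one, cut each axis at the endpoints of the boxes, and then cut each interval according to the Cantor normal form of its order type. Let $Q$ be the finite set of cells contained in $X$, with $q\le r$ if $q_i\le r_i$ for all $i$ in the natural order of the blocks. If the blocks of $q$ have exponents $a=(a_1,\dots,a_m)$, then $q\cong B(a)$, and we put $\dim q=\dim a$ and $e(q)=e(a)$.

\begin{defn}
Write $q\ll r$ if $q\le r$ and there is no $i$ for which $q_i=r_i$ is an infinite block. The \emph{rim} of $\sigma\in I(Q)$ is
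\[
\partial\sigma=\{q\in\sigma:\text{there is no $r\in\sigma$ with }q\ll r\}.
\]
\end{defn}

The following are immediate from the definitions.
\begin{enumerate}[(G1)]
\item If a point of $q$ is below a point of $r$, then $q\le r$.
\item If $q\le r$, then $\min q\le\min r$, and each point of $q$ is below a point of $r$.
\item If $q\ll r$, then $q\subseteq\dn\min r$. Conversely, if $q\subseteq\dn y$ for some $y\in r$, then $q\ll r$.
\item The rim $\partial\sigma$ is an upper set of $\sigma$ and contains no cell of dimension $0$. If $q\in\partial\sigma$ and $q\le r\in\sigma$, then $q$ and $r$ share an infinite block.
\end{enumerate}

\begin{defn}
Let $f$ be an ordinal-valued function on a finite poset $P$. Call $p\in P$ \emph{dominant} if $f(p')\le f(p)$ for all $p'\ge p$. We write $\bigoplus^*_{p\in P}f(p)$ for the natural sum of $f(p)$ over the dominant $p$.
\end{defn}

If $p$ is not dominant, choose $p^*\ge p$ with $f(p^*)$ as large as possible. Then $p^*$ is dominant and $f(p)<f(p^*)$.

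\begin{thm}\label{boxes}
With the notation above,
\[
o(D(X))=\dsum_{\sigma\in I(Q)}\om^{E(\sigma)},\qquad\text{where}\quad E(\sigma)=\dsum_{q\in\partial\sigma}e(q).
\]
Applied to $\widehat X$, the same formula gives $o(I(X))$.
\end{thm}

By (G2), the cells met by a lower set of $X$ form a lower set of $Q$. For $\sigma\in I(Q)$ define
\[
Y_\sigma=\{S\in D(X):S\text{ meets exactly the cells in }\sigma\},\qquad
F_\sigma=\dn\{\min q:q\in\sigma\}.
\]
By (G1), $F_\sigma$ is the least element of $Y_\sigma$. The main step is to prove $o(Y_\sigma)=\om^{E(\sigma)}$. In the next two subsections $\sigma$ is fixed, and $R$ is the set of cells of $\partial\sigma$ that are dominant for $e$.

\subsection{The upper bound proof}

\begin{prop}\label{upper}
$o(Y_\sigma)\le\om^{E(\sigma)}$.
\end{prop}

\begin{proof}
For $r\in R$, let $U_r$ be the union of $r$ and all the cells $q\in\partial\sigma\setminus R$ with $q^*=r$. We claim that $o(D(U_r))\le\om^{e(r)}$. If $U_r=r$, this is Theorem~\ref{core}.

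Otherwise take $q$ with $q^*=r$. By (G4), $q$ and $r$ share an infinite block, say of exponent $a$. Corollary~\ref{mono} gives $a\le e(q)<e(r)$, so $\dim r\ge2$. Hence $e(r)$ is a power of $\om$, and the ordinals below $\om^{e(r)}$ are closed under $\otimes$. By (G2), every finite subset of $U_r$ has an upper bound $x\in r$. The set $U_r^{\not\ge x}$ is covered by $r^{\not\ge x}$ and the cells $q$ with $q^*=r$. For each of these pieces, the type of $D$ is below $\om^{e(r)}$, by Theorem~\ref{core} and Lemma~\ref{basic}(c). Parts (b) and (d) of that lemma now give the claim.

Consider the increasing map
\[
\prod_{r\in R}D(U_r)\to Y_\sigma,\qquad (S_r)_r\mapsto F_\sigma\cup\bigcup_{r\in R}\dn S_r .
\]
It is onto. Indeed, any $S\in Y_\sigma$ contains $F_\sigma$, and a generator of $S$ that lies in no $U_r$ lies in a cell of $\sigma\setminus\partial\sigma$, hence in $F_\sigma$ by (G3). So $o(Y_\sigma)\le\bigotimes_{r\in R}\om^{e(r)}=\om^{E(\sigma)}$.
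\end{proof}

\subsection{The lower bound proof}

Choosing the part of a lower set in each cell, one cell after another, would only give an ordinary sum of the $e(q)$ in the exponent. To reach the natural sum we split the choice in a one-dimensional cell into several digits, and make the choices in order of their size.

\begin{prop}\label{lower}
$o(Y_\sigma)\ge\om^{E(\sigma)}$.
\end{prop}

\begin{proof}
Suppose $q<r$ are both in $R$. Then $e(r)\le e(q)$, and the two cells share an infinite block. If moreover $\dim q=1$, then $\dim r=1$ by Corollary~\ref{mono}, and $e(r)=e(q)$.

\emph{Digits.} For $q\in R$ write
\[
e(q)=\om^{c_{q,n}}+\dots+\om^{c_{q,1}},\qquad c_{q,1}\le\dots\le c_{q,n},
\]
where $n=n(q)$, and put $\theta_{q,j}=\om^{\om^{c_{q,j}}}$. If $\dim q\ge2$, then $n(q)=1$. Fix a list of $R$ in which $r$ comes before $q$ whenever $r>q$. Order the \emph{positions} $(q,j)$ by increasing $c_{q,j}$, breaking ties first by this list and then by increasing $j$. By the previous paragraph:
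\begin{enumerate}[(P1)]
\item $(q,j)$ precedes $(q,j+1)$;
\item if $q<r$ in $R$ and $\dim q\ge2$, then every position $(r,j)$ precedes $(q,1)$;
\item if $q<r$ in $R$ and $\dim q=1$, then $(r,1)$ precedes $(q,1)$.
\end{enumerate}
Let $\Theta$ be the set of families $t=(t_{q,j})$ with $t_{q,j}<\theta_{q,j}$, ordered lexicographically with the first position most significant. Its order type is the ordinary product of the $\theta_{q,j}$, taken from the last position to the first. In that order the $c_{q,j}$ weakly decrease, so the product is $\om^{E(\sigma)}$. It therefore suffices to construct $S(t)\in Y_\sigma$ for $t\in\Theta$ so that $t>t'$ implies $S(t)\not\subseteq S(t')$.

\emph{The construction.} By downward recursion on $q\in R$ we define a lower set $S_q(t)$ of $X$, generated by finitely many points of $q$. It will depend only on the digits $t_{r,j}$ with $r\ge q$.

Suppose $\dim q\ge2$, and let
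\[
K_q(t)=F_\sigma\cup\bigcup_{r\in R,\ r>q}S_r(t).
\]
This set is generated by finitely many points from cells of $\sigma$. By (G3) none of these points is above all of $q$. Since $q$ is directed, $q\not\subseteq K_q(t)$. Let $b$ be the lexicographically first point of $q\setminus K_q(t)$. Then $q^{\ge b}$ is disjoint from $K_q(t)$ and isomorphic to $q$. By Theorem~\ref{core}, $D(q^{\ge b})$ has a linearization of order type $\theta_{q,1}$; we fix one in advance for each $q$ and $b$. Let $T_q(t)$ be its element with index $t_{q,1}$, and put $S_q(t)=\dn T_q(t)$.

Suppose $\dim q=1$. The infinite block of $q$ has order type $\theta_{q,n}\cdots\theta_{q,1}$. Identify it with the lexicographically ordered set of tuples $(u_1,\dots,u_n)$ with $u_j<\theta_{q,j}$. All cells of $R$ above $q$ have dimension $1$ and this same infinite block, so we may define recursively
\[
h_q(t)=\sup\{h_r(t)+1:r\in R,\ r>q\}+t_{q,1}.
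\]
The supremum is over a finite set, and $\theta_{q,1}$ is an infinite power of $\om$, so $h_q(t)<\theta_{q,1}$. Note that $h_q(t)$ depends only on the digits $t_{r,1}$ with $r\ge q$. Let $x_q(t)$ be the point of $q$ corresponding to $(h_q(t),t_{q,2},\dots,t_{q,n})$, and put $S_q(t)=\dn x_q(t)$.

Finally, let $S(t)=F_\sigma\cup\bigcup_{q\in R}S_q(t)$. This belongs to $Y_\sigma$.

\emph{Verification.} By (G1), $S_r(t)$ meets $q$ only if $r\ge q$. So if $\dim q\ge2$, then $S(t)\cap q^{\ge b}=T_q(t)$. If $\dim q=1$, then $x_q(t)$ is the largest point of $S(t)\cap q$. This is because $F_\sigma\cap q=\{\min q\}$ by (G4), and $h_r(t)<h_q(t)$ for all $r>q$ in $R$.

Let $t>t'$, and let $(q,j)$ be the first position where they differ. If $\dim q\ge2$, then (P2) gives $K_q(t)=K_q(t')$. So the same point $b$ is used for $t$ and $t'$, and $t_{q,1}>t'_{q,1}$ implies $T_q(t)\not\subseteq T_q(t')$. If $\dim q=1$, then (P1) and (P3) give $h_r(t)=h_r(t')$ for all $r>q$ in $R$, and $t_{q,k}=t'_{q,k}$ for $k<j$. Hence $x_q(t)>x_q(t')$. In both cases $S(t)\not\subseteq S(t')$.
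\end{proof}

\subsection{Putting together the proof}

\begin{proof}[Proof of Theorem~\ref{boxes}]
The sets $Y_\sigma$ partition $D(X)$, and $o(Y_\sigma)=\om^{E(\sigma)}$ by Propositions~\ref{upper} and~\ref{lower}. Dominance now refers to the function $E$ on $I(Q)$, or equivalently to $\om^E$.

For dominant $\tau$, let $W_\tau$ be the union of $Y_\tau$ and all $Y_\sigma$ with $\sigma$ not dominant and $\sigma^*=\tau$. If $S\in W_\tau$, then $S'=S\cup F_\tau$ lies in $Y_\tau$, and
\[
W_\tau^{\not\ge S}\subseteq Y_\tau^{\not\ge S'}\cup\bigcup_{\sigma^*=\tau}Y_\sigma .
\]
The right side is a finite union of sets of type less than $\om^{E(\tau)}$. Hence $o(W_\tau)\le\om^{E(\tau)}$. The $W_\tau$ cover $D(X)$, which proves the upper bound.

For the lower bound, list the dominant $\sigma$ by decreasing $E(\sigma)$, breaking ties by increasing cardinality. If $\sigma\subsetneq\tau$ are both dominant, then $E(\tau)\le E(\sigma)$, so $\sigma$ comes first. Also, an element of $Y_\sigma$ can be contained in an element of $Y_\tau$ only if $\sigma\subseteq\tau$. So concatenating maximum linearizations of the listed $Y_\sigma$ gives a linearization of their union. Its order type is the ordinary sum of the $\om^{E(\sigma)}$ in weakly decreasing order, which equals their natural sum.

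The statement about $I(X)$ follows from Lemma~\ref{completion}.
\end{proof}

\section{Lower sets in products}\label{secprod}

\subsection{Products of ordinals}

For a product of ordinals, the dominant terms in Theorem~\ref{boxes} can be identified explicitly.

\begin{proof}[Proof of Theorem~\ref{main}]
Cut each $\al_i$ into consecutive blocks of exponents $a_{i,1},\dots,a_{i,n_i}$. The poset of cells is then $Q=[n_1]\times\dots\times[n_m]$, and $q\ll r$ if and only if $q^+\le r$. Thus $\partial\sigma=\{q\in\sigma:q^+\notin\sigma\}$. By Corollary~\ref{mono}, $q\le r$ implies $e(q)\ge e(r)$. So every cell of $\partial\sigma$ is dominant, and the two definitions of $E(\sigma)$ agree. It remains to show that $\sigma$ is dominant if and only if it contains the lower set $H$.

Let $r$ be a minimal element of $Q\setminus\sigma$, and let $P_r=\{p\in Q:p\ne r,\ p^+=r\}$, a subset of $\sigma$. Adding $r$ to $\sigma$ removes $P_r$ from the rim. It puts $r$ in the rim unless $\dim r=0$, in which case $e(r)=0$. Therefore
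\[
E(\sigma\cup\{r\})\oplus\bigoplus_{p\in P_r}e(p)=E(\sigma)\oplus e(r).
\]

Suppose $r\in H$, say $r_i=1$ with $\al_i$ infinite. Then $e(r)>0$. Every $p\le r$ has $p^+_i=2$, so $P_r$ is empty. Hence $E(\sigma\cup\{r\})>E(\sigma)$.

Suppose $r\notin H$. If $\dim r=0$, then clearly $E(\sigma\cup\{r\})\le E(\sigma)$. Otherwise, $r_i\ge2$ for every $i$ with $a_{i,r_i}>0$. Subtracting $1$ from these coordinates gives a cell $p\in P_r$ with $e(p)\ge e(r)$, so again $E(\sigma\cup\{r\})\le E(\sigma)$.

If $\sigma\not\supseteq H$, take $r$ minimal in $H\setminus\sigma$; the first case shows that $\sigma$ is not dominant. If $\sigma\supseteq H$, every larger lower set is reached by adding cells outside $H$ one at a time, so $\sigma$ is dominant by the second case.

Finally, Lemma~\ref{completion} gives $I(\prod_i\al_i)\cong D(\prod_i[1,\al_i+1))$. The interval $[1,\al_i+1)$ has order type $\al_i$ if $\al_i$ is finite, and $\al_i+1$ otherwise.
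\end{proof}

\begin{exmp}
Let $a_1,\dots,a_m\ge1$, and write $a|_C$ for the subtuple indexed by $C\subseteq[m]$. For the ordinals $\om^{a_i}+1$, the set $H$ is $Q$ without its largest element, so only $\sigma=H$ and $\sigma=Q$ occur. We get
\[
o(I(\om^{a_1}\times\dots\times\om^{a_m}))=\om^{\bigoplus_{\emptyset\ne C\subseteq[m]}e(a|_C)}+1.
\]
When all $a_i=1$, we have $e(a|_C)=\om^{|C|-1}$, and the exponent is $\eta_m$.
\end{exmp}

\begin{exmp}
For $\al_1\times\om$ we have $H=Q$, so the type of $D(\al_1\times\om)$ is $\om^E$ with $E=\bigoplus_je(a_{1,j},1)$. Here $e(a,1)$ is $\om^{a+1}$ if $a$ has the form $\varepsilon+n$, and $\om^a$ otherwise. This recovers the multiset formula of \cite{W} for chains.
\end{exmp}

\begin{exmp}\label{dedekind}
Let $\al_i=\om\cdot n_i$. Every cell has $e(q)=\om^{m-1}$. If $\sigma\supseteq H$, then $\partial\sigma$ contains exactly one cell from each line in direction $(1,\dots,1)$ that meets $Q$. There are $|H|=\prod_in_i-\prod_i(n_i-1)$ such lines. Hence
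\[
o(D(\om n_1\times\dots\times\om n_m))=\om^{\om^{m-1}|H|}\cdot\bigl|I([n_1-1]\times\dots\times[n_m-1])\bigr| .
\]
For $m=3$ the coefficient counts plane partitions in a box. When all $n_i=3$ it is the $m$-th Dedekind number.
\end{exmp}

\subsection{Products of well partial orders}

We keep the notation of Theorem~\ref{main}. We use the bound $o(D(X))\le2^{o(X)}$ from \cite{Abriola}, valid for every well partial order $X$. We also use the identity $2^{\al\oplus\beta}=2^\al\otimes2^\beta$, which follows from $2^{\om\gamma+n}=\om^\gamma\cdot2^n$. For one factor, Theorem~\ref{wpos} is due to \cite{Abriola}, and our extremal orders are modeled on theirs.

\begin{proof}[Proof of Theorem~\ref{wpos}]
Maximum linearizations of the $X_i$ give an increasing bijection $\ell\colon\prod_iX_i\to\prod_i\al_i$. Then $S\mapsto\dn\ell(S)$ is an increasing surjection $D(\prod_iX_i)\to D(\prod_i\al_i)$. So the least value occurs at $X_i=\al_i$. No value exceeds $2^{\al_1\otimes\dots\otimes\al_m}$, by the bound just quoted. We show that this ordinal is attained.

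Let $A_0$ be a point. Let $A_{a+1}$ be the ordered sum, over $k=1,2,\dots$, of the disjoint union of $k$ copies of $A_a$. For limit $\lambda$, let $A_\lambda$ be the ordered sum of the $A_a$ with $a<\lambda$. By induction $o(A_a)=\om^a$, and for $b<a$ the order $A_a$ contains any finite number of mutually incomparable copies of $A_b$.

For a tuple $a$ put $A(a)=\prod_iA_{a_i}$. We claim that $o(D(A(a)))\ge2^{\om^{s(a)}}$, which is clear for $a=0$. If $b\prec a$, then $A(a)$ contains $k$ mutually incomparable copies of $A(b)$ for every $k$. Since $D$ turns disjoint unions into products, induction gives $o(D(A(a)))\ge2^{\om^{s(b)}\cdot k}$. Taking the supremum over $k$ and $b$ proves the claim.

Now let $X_i=\coprod_jA_{a_{i,j}}$, which has type $\al_i$. Then $\prod_iX_i=\coprod_{q\in Q}A(a(q))$, so
\[
o\Bigl(D\Bigl(\prod_iX_i\Bigr)\Bigr)\ge\bigotimes_{q\in Q}2^{\om^{s(a(q))}}=2^{\al_1\otimes\dots\otimes\al_m}.\qedhere
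\]
\end{proof}

\begin{cor}\label{determined}
Suppose the nonzero ordinals $\al_i$ are not all $1$. Then $o(D(X_1\times\dots\times X_m))$ is the same for all choices of $X_i$ of type $\al_i$ if and only if both of the following hold.
\begin{enumerate}[\rm(i)]
\item Some $\al_i$ is an infinite power of $\om$.
\item For each $q\in Q$, the tuple $a=a(q)$ satisfies one of these conditions: $\dim a=1$, and $s(a)$ is $1$ or an epsilon number; or $\dim a\ge2$, and $a$ has only finite entries or is not deficient.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\al=\al_1\otimes\dots\otimes\al_m$. We must decide when the ordinal in Theorem~\ref{main} equals $2^\al$.

Suppose all $\al_i$ are successors, so that (i) fails. If all are finite, their product is not an antichain, so it has fewer than $2^\al$ lower sets. If one is infinite, then $2^\al$ is a limit, whereas the sum in Theorem~\ref{main} has the term $\om^{E(Q)}=1$. So equality fails too.

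Suppose some $\al_i$ is a limit. Then $2^\al$ is a power of $\om$, so equality requires $H=Q$, which is equivalent to (i). Given (i), we have $\partial Q=Q$, and we are comparing $\bigotimes_q\om^{e(a(q))}$ with $\bigotimes_q2^{\om^{s(a(q))}}$. Each factor of the first product is at most the corresponding factor of the second, so the products agree exactly when all the factors do. Now $2^{\om^s}$ equals $\om^{\om^{s-1}}$ for finite $s\ge1$, and $\om^{\om^s}$ for infinite $s$. Comparing with the definition of $e$ gives (ii).
\end{proof}

\section{Application to monomial ideals}\label{secapp}

Let $F$ be a field and $M$ a monomial ideal of $F[z_1,\dots,z_m]$. Consider pairs $(u,C)$, where $C\subseteq[m]$ and $u$ is a monomial in the variables $z_i$ with $i\notin C$. To such a pair attach the set of all products $uv$, where $v$ is a monomial in the $z_i$ with $i\in C$. Following Sturmfels, Trung and Vogel \cite{STV}, call $(u,C)$ a \emph{standard pair} of $M$ if this set is disjoint from $M$ and is maximal among the sets of this form disjoint from $M$. Let $Z_C$ be the set of $u$ for which $(u,C)$ is a standard pair, ordered by divisibility. It is finite, as we will see in the proof.

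\begin{thm}\label{monomial}
The set of monomial ideals containing $M$, ordered by reverse inclusion, has type
\[
\bigotimes_{C\subseteq[m]}\ \bigoplus_{U\text{ an upper set of }Z_C}\om^{\eta_{|C|}\otimes|U|}.
\]
\end{thm}

\begin{proof}
Let $L\subseteq\N^m$ be the set of exponents of the monomials outside $M$. The poset in question is $I(L)$. Let $X$ be the set of points of the $m$-fold product of $\om+1$ that are above no exponent of a generator of $M$. The ideals of $L$ are the sets $\{x\in\N^m:x\le p\}$ with $p\in X$, so $I(L)\cong D(X)$ as in Lemma~\ref{completion}.

Choose an integer $N$ exceeding all exponents that occur in a finite set of generators of $M$. Changing a coordinate within $[N,\om]$ does not affect membership in $X$. So $X$ is a union of cells for the grid with blocks $\{0\},\dots,\{N-1\},[N,\om),\{\om\}$ in each coordinate. A cell of dimension $j\ge1$ has $e(q)=\om^{j-1}$. We identify one-point cells with points. For $q\in Q$, let $q^+\in Q$ be the point obtained by replacing each block $[N,\om)$ with $\{\om\}$. Then $\partial\sigma=\{q\in\sigma:q^+\notin\sigma\}$.

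For $p\in X$ put $C(p)=\{i:p_i=\om\}$. Let $Z$ be the set of $p\in X$ in which no finite coordinate can be replaced by $\om$ without leaving $X$. These points correspond to the standard pairs. Their finite coordinates are less than $N$, so $Z$ is finite and $Z\subseteq Q$. Any cell above $p\in Z$ is a point $p'\in Z$ with $C(p')=C(p)$. Thus $Z$ is an upper set of $Q$, isomorphic to $\coprod_CZ_C$.

Let $K=\{q\in Q\setminus Z:q^+\in Z\}$. We need two facts about $K$.

First, the cells $q\in K$ with $q^+=p$ arise from $p$ by replacing $\{\om\}$ with $[N,\om)$ in a nonempty subset of $C(p)$. The natural sum of their values $e(q)$ is therefore $\eta_{|C(p)|}$. If $q\le r$ in $K$, then $C(q^+)=C(r^+)$. So $q$ has the block $[N,\om)$ wherever $r$ does, and $e(r)\le e(q)$.

Second, each $q\in Q\setminus(Z\cup K)$ lies below some $q'\in K$ with $e(q)<e(q')$. To see this, replace finite coordinates of $q^+$ by $\om$ for as long as this is possible within $X$. At least one coordinate changes, and we end at a point of $Z$. Obtain $q'$ from $q$ by putting $[N,\om)$ in the coordinates that changed.

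The lower sets of $Q$ containing $Q\setminus Z$ are the sets $\sigma=Q\setminus U$ with $U$ an upper set of $Z$. For these, $\partial\sigma=\{q\in K:q^+\in U\}$. By the first fact every cell of this rim is dominant, and
\[
E(Q\setminus U)=\bigoplus_{p\in U}\eta_{|C(p)|}.
\]
This does not increase when $U$ shrinks, so all these $\sigma$ are dominant.

Now let $\sigma$ be a lower set not containing $Q\setminus Z$. By the second fact, $K\setminus\sigma\ne\emptyset$. Put $\tau=\sigma\cup(Q\setminus Z)$. Its rim is the disjoint union of $K\cap\partial\sigma$ and $K\setminus\sigma$, so
\[
E(\tau)=\bigoplus_{q\in K\cap\partial\sigma}e(q)\ \oplus\bigoplus_{q\in K\setminus\sigma}e(q).
\]
Let $q$ be a dominant cell of $\partial\sigma$ outside $K$. Then $q'\notin\sigma$, since otherwise $q'\in\partial\sigma$ by (G4), contradicting dominance. So $e(q)$ is less than $\max_{r\in K\setminus\sigma}e(r)$, which is a power of $\om$. The natural sum of all such $e(q)$ is also less than this maximum. Hence $E(\sigma)<E(\tau)$, and $\sigma$ is not dominant.

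Theorem~\ref{boxes} now gives $o(D(X))=\bigoplus_U\om^{E(Q\setminus U)}$, summed over the upper sets $U$ of $Z$. Since $Z\cong\coprod_CZ_C$, this sum factors as stated.
\end{proof}

For $M=0$ the only standard pair is $(1,[m])$, and the type is $\om^{\eta_m}+1$. For $M=(z_1^k)$ the standard pairs are $(z_1^j,\{2,\dots,m\})$ with $0\le j<k$. They form a chain, so
\[
o(I(k\times\N^{m-1}))=\bigoplus_{j=0}^k\om^{\eta_{m-1}\otimes j}.
\]

\begin{thebibliography}{9}

\bibitem{Abriola}
S.~Abriola, S.~Halfon, A.~Lopez, S.~Schmitz, Ph.~Schnoebelen and I.~Vialard, \emph{Measuring well-quasi-ordered finitary powersets}, arXiv:2312.14587.

\bibitem{AW}
H.~Altman and A.~Weiermann, \emph{Maximum linearizations of lower sets in $\N^m$ with application to monomial ideals}, arXiv:1909.06719.

\bibitem{AP}
M.~Aschenbrenner and W.~Y. Pong, \emph{Orderings of monomial ideals}, Fund. Math. \textbf{181} (2004), 27--74.

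\bibitem{DJP}
D.~H.~J. de Jongh and R.~Parikh, \emph{Well-partial orderings and hierarchies}, Indag. Math. \textbf{39} (1977), 195--207.

\bibitem{ideals}
J.~Goubault-Larrecq, S.~Halfon, P.~Karandikar, K.~Narayan Kumar and Ph.~Schnoebelen, \emph{The ideal approach to computing closed subsets in well-quasi-orderings}, arXiv:1904.10703.

\bibitem{STV}
B.~Sturmfels, N.~V. Trung and W.~Vogel, \emph{Bounds on degrees of projective schemes}, Math. Ann. \textbf{302} (1995), 417--432.

\bibitem{VRW}
J.~Van der Meeren, M.~Rathjen and A.~Weiermann, \emph{Well-partial-orderings and the big Veblen number}, Arch. Math. Logic \textbf{54} (2015), 193--230.

\bibitem{V}
I.~Vialard, \emph{On the cartesian product of well-orderings}, arXiv:2202.07487.

\bibitem{W}
A.~Weiermann, \emph{A computation of the maximal order type of the term ordering on finite multisets}, in: Computability in Europe 2009, Lecture Notes in Comput. Sci. \textbf{5635}, Springer, 2009, 488--498.

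\end{thebibliography}

\end{document}
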